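# Unbiased tau-leap estimation of parameter sensitivities at a cost independent of the system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimation of parameter sensitivities for stochastic reaction networks. Gupta, Rathinam and Khammash showed that a tau-leap method of order $\gamma$ gives a sensitivity estimator with bias $O(\tau^\gamma)$, with a constant whose dependence on the system size $V$ is not controlled. We remove this bias altogether, without letting the step size shrink with $V$. Our estimator attaches signed weights to Poisson leaps that follow the deterministic rate equation. It is unbiased for every output of polynomial growth, and on average it uses a number of random variables that is bounded in $V$. It applies to all density dependent networks with $C^2$ limiting rates and moment bounds, including those with absent species or vanishing rates. At a regular parameter value its variance is $O(V)$ for bounded outputs and, if the propensities are smooth enough, $O(V^{1-\nu})$ for outputs with $\nu$ derivatives. These exponents are optimal.

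## 1 Introduction

Reaction networks with small or moderate molecular counts are commonly modelled by a continuous-time Markov process $(X_\theta(t))_{t\ge0}$ whose rates depend on a parameter $\theta$. For an output function $f$ and an observation time $T$, the quantity that we wish to estimate is
$$S(f,T)=\frac{\partial}{\partial\theta}\,\mathbb E f(X_\theta(T)).$$
In a system of size $V$, of order $V$ reactions occur before time $T$. The stochastic simulation algorithm (SSA) [12] generates each of them. Tau-leap methods [13] generate many at once, at the price of a bias.

Gupta, Rathinam and Khammash [16] derived an integral formula for $S(f,T)$ and approximated it by tau-leap simulations. The mean $\tilde S(f,T)$ of their estimator, called $\tau$IPA, satisfies
$$|\tilde S(f,T)-S(f,T)|\le \tilde C(f,T)\,\tau_{\max}^\gamma. \tag{1.1}$$
This is proved for outputs of polynomial growth under three assumptions: the exact process has moment bounds, the tau-leap process has moment bounds, and the tau-leap process converges with order $\gamma$ in a weighted total variation norm. The network is fixed in (1.1), and the analysis for growing $V$ is left open in [16].

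Our goal is to replace the right side of (1.1) by zero, with a step size that does not depend on $V$. We construct an estimator with the following properties (Theorems 3.4 and 3.6).

- It is **unbiased** for every output of polynomial growth. Of the three assumptions above, only the moment bound for the exact process is retained.
- Its expected **cost is bounded in $V$**, when cost is the number of random variables and function evaluations. It also solves the rate equation a bounded number of times. For mass-action kinetics the total arithmetic per sample is $O(\log^3V)$.
- At a regular parameter value its **variance** is $O(V)$ for bounded outputs, such as indicators, and $O(1)$ for Lipschitz functions of the concentrations. It is $O(V^{1-\nu})$ for outputs with $\nu$ derivatives when the propensities are equally smooth. A rate constant equal to zero is also allowed, with one more factor of $V$.

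No algorithm that uses a bounded number of evaluations of the output can improve the exponent $1-\nu$ (Proposition 4.1).

The idea of randomizing a perturbation series to obtain an unbiased estimator is the parametrix method for diffusions, due to Bally and Kohatsu-Higa [8], Andersson and Kohatsu-Higa [6], and Henry-Labordère, Tan and Touzi [17]. These works also use integration by parts on a random time grid, and [6] controls the variance by importance sampling of the grid. Writing the derivative of a Poisson law as a difference of two laws is standard in measure-valued differentiation [19]. Our rarely evaluated exact correction follows [3, 22]. The contribution here is a construction for jump processes whose weights have moments bounded uniformly in $V$, with no lower bound on any rate or concentration.

Section 2 describes the model and the existing methods. Section 3 contains the estimator and the main results. Section 4 gives an example showing optimality, and Section 5 discusses limitations. The proofs are in the Appendix.

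## 2 Preliminaries

The network has $d$ species and $K$ reactions. Reaction $k$ has stoichiometric vector $\zeta_k=(\zeta_{jk})_{j\le d}$ and propensity $\lambda_k(x,\theta)$, which vanishes if $x+\zeta_k\notin\mathbb N_0^d$. The generator is
$$\mathbb A=\sum_{k=1}^K\lambda_k\Delta_k,\qquad \Delta_kg(x)=g(x+\zeta_k)-g(x).$$
The parameter ranges over an interval $\Theta$. We fix $\theta\in\Theta$, omit it from the notation, and write $\partial$ for the derivative at $\theta$, which is one-sided at an endpoint.

The propensities also depend on the system size $V$, which ranges over a subset of $[1,\infty)$. We write $|\cdot|$ for the maximum norm. The initial state satisfies $|x_0|\le R_0V$ for a fixed $R_0$. Constants $C,c>0$ may change from line to line. **They never depend on $V$ or $x_0$.**

As in [4], we measure cost by the number of scalar random variables generated. We also count evaluations of $\lambda_k$, $\partial\lambda_k$ and $f$. A Poisson variable can be generated in expected time bounded independently of its mean [10]. The deterministic work is discussed in Remark 3.5.

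### 2.1 Biased methods

Finite difference methods couple exact paths at nearby parameter values; see [1] and, for a recent multi-path coupling, [5]. For smooth functions of the concentrations, the analysis of Wang and Rathinam [24] gives a cost of order $V+\varepsilon^{-2-c}$ for root mean square error $\varepsilon$. Here $c>0$ depends on the scheme.

The bias of $\tau$IPA comes only from leaping. The convergence assumption behind (1.1) can be checked for a fixed network using [21]. The error of tau-leaping for large $V$ is studied in [2], for expectations and sample paths.

### 2.2 Unbiased methods

The Girsanov method [20], the path algorithms of [15], the exact version of $\tau$IPA [16] and the hybrid pathwise method [25] all simulate exact paths, at a cost of order $V$ each. For smooth outputs the centered Girsanov estimator has variance $O(1)$ [24], so its total cost is of order $V\varepsilon^{-2}$.

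For expectations, unbiased multilevel tau-leaping [3] costs of order $V+V^{-1}\varepsilon^{-2}\log^2V$ under the assumptions of [4]. There are also exact simulation methods that group reactions [9, 18, 23]. Their cost bounds over a fixed time interval are of order $V^{1/2}$ or larger.

### 2.3 Rationale for weighting the leaps

Suppose that a leap uses the rates predicted by the rate equation. The true propensities then differ from the predicted ones by about $\sqrt V$. Correcting for this at a given time means inserting or removing a firing with that intensity. One extra firing changes the law of a Poisson count of mean $V\delta$ by only about $(V\delta)^{-1/2}$. The product of these two factors is $\delta^{-1/2}$, which is integrable and does not contain $V$.

Two things are needed to turn this heuristic into a proof for general networks. We measure all deviations on a square-root scale, which treats small and large counts together. We also allow the extra firing to be absorbed on either side of the time at which it occurs, which handles rates that fall to zero.

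## 3 Sensitivity estimation with weighted tau-leap simulations

### 3.1 Assumptions

**Assumption 1.** The propensities are differentiable in the parameter and the processes are non-explosive. For some $p$ and every $q\ge1$, uniformly over $\Theta$,
$$\lambda_k(x)+|\partial\lambda_k(x)|\le CV\Big(1+\frac{|x|}V\Big)^p,\qquad \sup_{t\le T}\mathbb E_x\Big(1+\frac{|X(t)|}V\Big)^q\le C_q\Big(1+\frac{|x|}V\Big)^q .$$

The second inequality is the moment assumption of [16] on the exact process, stated uniformly in $V$ and in the parameter.

**Assumption 2.** At the parameter value $\theta$ there are functions $a_k:\mathbb R_+^d\to\mathbb R_+$, independent of $V$, with the following properties.

(a) For each $R$, we have $|\lambda_k(x)-Va_k(x/V)|\le C_R$ whenever $|x|\le RV$.

(b) The functions $a_k$ and $y\mapsto a_k(y_1^2,\dots,y_d^2)^{1/2}$ are locally Lipschitz. Moreover $a_k(y)=0$ if $y_j=0$ and $\zeta_{jk}<0$.

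(c) All solutions of the rate equation $\dot\varphi=\sum_k\zeta_ka_k(\varphi)$ exist on $[0,T]$.

This is the classical density dependent scaling [11, Chapter 11]. Let $\varphi_x$ be the solution starting at $x/V$, and put $\varphi=\varphi_{x_0}$. Fix $R$ such that all solutions with $|\varphi(0)|\le R_0$ satisfy $|\varphi|\le R-1$ on $[0,T]$. Define
$$Q=\{x\in\mathbb N_0^d:|x|\le RV\},\qquad Q'=\{x\in\mathbb N_0^d:|x|\le\lceil(R+1)V\rceil\}.$$
Let $J$ be the least number $J\ge1$ such that, for all $k$ and all $x,x'\in Q'$,
$$|\partial\lambda_k(x)|\le J\sqrt{1+\lambda_k(x)},\qquad|\partial\lambda_k(x)-\partial\lambda_k(x')|\le J|x-x'|. \tag{3.1}$$
Assumption 1 gives $J\le CV$. We call $\theta$ *regular* if $J\le C\sqrt V$.

**Remark 3.1.** Glaeser's inequality [14] states that a nonnegative $C^2$ function $g$ on an open set satisfies $|\nabla g|^2\le Cg$ locally, with $C$ controlled by its local $C^2$ norm. Apply it to $a_k(y_1^2,\dots,y_d^2)$ on $\mathbb R^d$. It shows that both Lipschitz conditions in (b) hold whenever $a_k$ is $C^2$.

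The same inequality shows that an interior point $\theta$ of $\Theta$ is regular, provided that on $Q'$ we have $|\partial^2\lambda_k|\le CV$ near $\theta$ and $\partial\lambda_k$ is Lipschitz in $x$ uniformly in $V$. Every positive rate constant is regular.

A single network satisfies Assumption 2 with $V=1$ and $a_k=0$. Thus Assumption 2 restricts only the way in which the network depends on $V$.

### 3.2 The integral formula for parameter sensitivity

Put $\Psi(x,t)=\mathbb E_xf(X(t))$. The following formula is due to [16, Section 3.2]. The Appendix gives a short proof under our assumptions.

**Lemma 3.2.** *Under Assumption 1, if $f$ has polynomial growth, then*
$$S(f,T)=\sum_k\int_0^T\mathbb E\big[\partial\lambda_k(X(t))\,\Delta_k\Psi(X(t),T-t)\big]\,dt. \tag{3.2}$$

### 3.3 A weighted leap

Let $\pi:\mathbb Z^d\to Q'$ be the coordinatewise nearest-point projection. Define truncated propensities $\bar\lambda_k=\lambda_k\circ\pi$ on $\mathbb Z^d$. Their generator $\bar{\mathbb A}$ is a bounded operator on bounded functions.

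Fix $h_1\le1$ such that solutions of the rate equation starting in $[0,R]^d$ stay in $[0,R+1]^d$ up to time $h_1$. For $x\in Q$ and $h\le h_1$, choose continuous functions $b_k$ on $[0,h]$ with
$$1\le b_k(t)-Va_k(\varphi_x(t))\le2, \tag{3.3}$$
and put $m_k(s,t)=\int_s^tb_k$. The slack in (3.3) allows the rate equation to be solved numerically.

**Algorithm 1 (one weighted leap of length $h$ from $x$).**

1. Draw $n\in\mathbb N_0$ with probability $2^{-n-1}$. Draw $k_1,\dots,k_n$ independently and uniformly from $\{1,\dots,K\}$.

2. Generate times $0=t_0<t_1<\dots<t_n<t_{n+1}=h$ as follows. For $1\le i\le n$ put $\delta_i=t_{i+1}-t_{i-1}$ and
$$\rho_i=\frac12\left(\frac{b_{k_i}(t_i)}{m_{k_i}(t_{i-1},t_{i+1})}+\frac1{\delta_i}\right).$$
As a function of $t_i$, this is a probability density on $(t_{i-1},t_{i+1})$. Choose "even" or "odd" by a fair coin. Draw the times $t_i$, $1\le i\le n$, with indices of that parity as uniform order statistics on $[0,h]$. Then draw each remaining $t_i$ independently from $\rho_i$. With $n_e=\lfloor n/2\rfloor$ and $n_o=\lceil n/2\rceil$, the joint density is
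$$\rho=\frac12\left(\frac{n_e!}{h^{n_e}}\prod_{i\text{ odd}}\rho_i+\frac{n_o!}{h^{n_o}}\prod_{i\text{ even}}\rho_i\right).$$

3. For each interval $(t_l,t_{l+1})$, $0\le l\le n$, and each reaction $k$, draw two Poisson counts with mean $\frac12m_k(t_l,t_{l+1})$. Call them *early* and *late*. All the counts are independent.

4. For each $1\le i\le n$ select one count of reaction $k_i$. If $m_{k_i}(t_{i-1},t_i)>m_{k_i}(t_i,t_{i+1})$, select the late count in $(t_{i-1},t_i)$ and set $e_i=1$. Otherwise select the early count in $(t_i,t_{i+1})$ and set $e_i=0$. The selected counts are distinct. Add an independent Bernoulli$(\frac12)$ variable $\beta_i$ to the selected count. Denote the result by $N_i$ and the original Poisson mean by $\mu_i$.

5. For $1\le i\le n+1$, let $z_i$ be the state obtained from $x$ by firing the counts, as modified in Step 4, of all intervals before $t_i$. For $1\le i\le n$ and a function $g$, put
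$$\omega_i[g]=2\,\frac{N_i\,g(z_i-e_i\zeta_{k_i})-\mu_i\,g(z_i)}{N_i+\mu_i}.$$
Set $\omega_i=\omega_i[\bar\lambda_{k_i}-b_{k_i}(t_i)]$ and $\omega_i'=\omega_i[\partial\bar\lambda_{k_i}]$. Return
$$z=z_{n+1},\qquad w=\frac{2^{n+1}K^n}{\rho}\prod_{i=1}^n\omega_i,\qquad w'=\frac{2^{n+1}K^n}{\rho}\sum_{i=1}^n\omega_i'\prod_{l\ne i}\omega_l .$$

On average a leap uses $4K$ Poisson variables.

**Proposition 3.3.** *Suppose that Assumptions 1 and 2 hold.*

*(i) For every $h\le h_1$, every $x\in Q$ and every bounded $\psi:\mathbb Z^d\to\mathbb R$,*
$$\mathbb E[w\psi(z)]=e^{h\bar{\mathbb A}}\psi(x),\qquad \mathbb E[w'\psi(z)]=\big(\partial e^{h\bar{\mathbb A}}\big)\psi(x).$$

*(ii) There is $h_0\in(0,h_1]$, independent of $V$, such that for all $h\le h_0$, $x\in Q$ and $q\ge1$,*
$$\mathbb Ew^4\le16,\qquad\mathbb E(w')^4\le CJ^4,\qquad\mathbb E|z-V\varphi_x(h)|^q\le C_qV^{q/2}.$$

### 3.4 An unbiased estimator for parameter sensitivity

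Fix an integer $M\ge T/h_0$ and put $h=T/M$. The estimator has two parts.

**The leaps.** Set $Z_0=x_0$. For $j=1,\dots,M$, apply Algorithm 1 from $Z_{j-1}$ to obtain $(Z_j,w_j,w_j')$. Put
$$W=\prod_jw_j,\qquad W'=\sum_jw_j'\prod_{l\ne j}w_l .$$
If some $Z_j$ falls outside $Q$, stop and set $Wf(Z_M)=W'f(Z_M)=0$.

**The correction for truncation.** Draw $\sigma$ uniformly from $[0,T]$ and $k$ uniformly from $\{1,\dots,K\}$. Use SSA to simulate paths $X$ and $\bar X$ from $x_0$, with propensities $\lambda$ and $\bar\lambda$ respectively.

Let $X^+$ and $\bar X^+$ follow these paths before time $\sigma$, make an extra jump $\zeta_k$ at time $\sigma$, and then continue with their respective propensities. The extra jump is omitted if it would leave $\mathbb N_0^d$; in that case the corresponding factor $\partial\lambda_k$ or $\partial\bar\lambda_k$ below is zero. The pair $(X,\bar X)$ is simulated as a single path until it leaves $Q$, and independently afterwards. The same rule is used for $(X^+,\bar X^+)$ if they agree at time $\sigma$; otherwise they continue independently.

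For a path $Y$, let $\Phi(Y)=f(Y(T))\,\mathbf 1\{Y(jh)\in Q\text{ for }j=1,\dots,M\}$. Define
$$\Xi_0=f(X(T))-\Phi(\bar X),$$
$$\Xi=TK\Big(\partial\lambda_k(X(\sigma))\big[f(X^+(T))-f(X(T))\big]-\partial\bar\lambda_k(\bar X(\sigma))\big[\Phi(\bar X^+)-\Phi(\bar X)\big]\Big).$$

Let $\chi$ be an independent Bernoulli$(V^{-2})$ variable. The correction is simulated only if $\chi=1$. The estimators of the expectation and of the sensitivity are
$$\hat e(f,T)=Wf(Z_M)+\chi V^2\Xi_0,\qquad \hat s(f,T)=W'f(Z_M)+\chi V^2\Xi .$$

We measure outputs on the scale of the fluctuations, by
$$\|f\|_{q,T}=\sup_{x\in\mathbb N_0^d}\frac{|f(x)|}{\big(1+|x-V\varphi(T)|/\sqrt V\big)^q}.$$
This is finite for some $q$ exactly when $f$ has polynomial growth. It is at most $\sup|f|$.

**Theorem 3.4.** *Suppose that Assumptions 1 and 2 hold, and fix $M\ge T/h_0$. For every $f$ of polynomial growth,*
$$\mathbb E\,\hat s(f,T)=S(f,T),\qquad\mathbb E\,\hat e(f,T)=\mathbb Ef(X(T)).$$
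*The expected cost of one sample is at most $CM$. For every $q\ge0$ there is a constant $C_{q,M}$, independent of $V$, $x_0$ and $f$, such that*
$$\mathbb E\,\hat s(f,T)^2\le C_{q,M}\,J^2\,\|f\|_{q,T}^2,\qquad\mathbb E\,\hat e(f,T)^2\le C_{q,M}\,\|f\|_{q,T}^2 .$$
*The same holds, with the same constants, for every horizon $t\in(0,T]$ and step $t/M$.*

The proof also shows that omitting the correction, so that no exact path is ever simulated, leaves a bias of at most $Ce^{-cV}\|f\|_{q,T}$.

**Remark 3.5 (deterministic work).** Each sample needs at most $M$ solutions of the rate equation, to accuracy of order $1/V$. It also needs the integrals $m_k$ and draws from densities proportional to $b_k$.

For mass-action kinetics the vector field is polynomial. After decreasing $h_0$, each $\varphi_x$ is holomorphic and uniformly bounded on the disc $|t|\le2h_0$. The Taylor polynomial of $Va_k(\varphi_x)$ of degree $m=O(\log V)$ is then accurate to $\frac12$ on $[0,h]$, and it takes $O(m^2)$ operations to compute. Adding $\frac32$ gives (3.3).

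Expansion in Legendre polynomials shows that a nonnegative polynomial of degree $m$ is at most $(m+1)^2$ times its mean over an interval. So the draws can be made exactly, by rejection, in $O(m^3)$ expected operations. The expected total is $O(\log^3V)$ arithmetic operations per sample as $V\to\infty$.

### 3.5 Smooth outputs

For an integer $\nu\ge0$, say that a function on $\mathbb R_+^d$, possibly depending on $V$, is *of class $\mathcal C^\nu$* if its derivatives of orders $0,\dots,\nu$ are continuous and bounded by $C(1+|y|)^p$. Here $C$ and $p$ must not depend on $V$.

**Theorem 3.6.** *Suppose that Assumptions 1 and 2 hold and that $f(x)=F(x/V)$ with $F$ of class $\mathcal C^\nu$. If $\nu\ge2$, suppose also that $\lambda_k(x)=V\alpha_k(x/V)$ and $\partial\lambda_k(x)=V\alpha_k'(x/V)$, with $\alpha_k,\alpha_k'$ of class $\mathcal C^\nu$. Then there are unbiased estimators $\hat s_\nu$ of $S(f,T)$ and $\hat e_\nu$ of $\mathbb Ef(X(T))$, with expected cost bounded in $V$, such that*
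$$\operatorname{Var}\hat s_\nu\le CJ^2V^{-\nu},\qquad\operatorname{Var}\hat e_\nu\le CV^{-\nu}.$$
*For $\nu=1$ it suffices that $F$ is Lipschitz, uniformly in $V$.*

Mass-action propensities satisfy the extra hypothesis for every $\nu$. For $\nu\ge2$ the estimators use a control variate. It is obtained by solving, once, a linear differential equation whose dimension depends only on $d$ and $\nu$.

At a regular parameter value, averaging independent samples gives root mean square error $\varepsilon$ for the sensitivity at expected cost
$$O\big(1+V^{1-\nu}\varepsilon^{-2}\big).$$
For smooth outputs, this should be compared with $V\varepsilon^{-2}$ for the centered Girsanov method.

For expectations of Lipschitz functions of the terminal state, the cost is $O(1+V^{-1}\varepsilon^{-2})$. In the cost measure of [4], this removes both the additive term $V$ and the factor $\log^2V$ from the multilevel bound quoted in Section 2.2.

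## 4 An example: optimality of the variance bounds

Consider the single reaction $\emptyset\to\mathcal S$ with propensity $\theta V$. Take $\theta=1$, $T=1$ and $x_0=0$. The parameter is regular and $X(1)$ is Poisson with mean $V$, so
$$S(f,1)=\sum_{x\ge0}f(x)\,(x-V)\,e^{-V}\frac{V^x}{x!}. \tag{4.1}$$
Let $\mathcal F_\nu$ be the set of smooth functions $F$ whose derivatives of orders $0,\dots,\nu$ are bounded by $1$.

**Proposition 4.1.** *Let $L\ge1$ be an integer with $12L\le\sqrt V$. Consider any randomized algorithm, biased or not, that accesses $F$ only by evaluating it and its derivatives at adaptively chosen points. Suppose that for every $F\in\mathcal F_\nu$ it uses at most $L$ points on average. Then for some $F\in\mathcal F_\nu$, its mean square error in estimating $S(F(\cdot/V),1)$ is at least*
$$c_\nu\,V^{1-\nu}L^{-1-2\nu}.$$

Taking $L$ fixed shows that the exponent $1-\nu$ is optimal for every $\nu$. For bounded outputs the lower bound is $cV/L$. The average of order $L$ samples of $\hat s$ attains this, so Theorem 3.4 is then optimal in both $V$ and $L$ in the stated range.

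## 5 Conclusions and future work

The bias in (1.1) is not a necessary price for leaping. Weighted leaps of a fixed length give unbiased sensitivities, with a cost bounded in the system size and a variance of optimal order. This is achieved by changing the estimator; we do not claim that $\tau$IPA itself satisfies these bounds.

Our results concern the dependence on $V$, and the constants have not been optimized. The variance bound grows exponentially with the number $M$ of leaps. The step $h_0$ depends on $K$ and on local Lipschitz constants, so stiff systems and long horizons are not addressed. We have made no numerical experiments and make no claim about the size $V$ at which the method becomes preferable in practice. Finally, the weights are signed, so the method does not produce exact samples of $X(T)$ as [9, 18, 23] do. We leave open whether such samples can be produced at bounded cost.

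## Appendix: Proofs of the main results

### A.1 Proof of Lemma 3.2

By Assumption 1, $\Psi$ has polynomial growth uniformly in $t\le T$. It solves the backward equation $\partial_t\Psi=\mathbb A\Psi$. The same assumption makes the local martingale in Dynkin's formula a martingale, for functions that have polynomial growth together with their time derivatives.

Apply that formula to $\Psi(X_{\theta'}(t),T-t)$. It gives
$$\mathbb Ef(X_{\theta'}(T))-\mathbb Ef(X_\theta(T))=\sum_k\int_0^T\mathbb E\Big[\big((\lambda_k(\cdot,\theta')-\lambda_k(\cdot,\theta))\,\Delta_k\Psi(\cdot,T-t)\big)(X_{\theta'}(t))\Big]dt. \tag{A.1}$$
For fixed $V$ the right side is $O(|\theta'-\theta|)$, uniformly over horizons up to $T$. Taking $f$ to be an indicator shows that the law of $X_{\theta'}(t)$ converges to that of $X_\theta(t)$.

Now divide (A.1) by $\theta'-\theta$. The difference quotients of $\lambda_k$ converge pointwise and are polynomially bounded. The uniform moment bounds allow passage to the limit, which gives (3.2). ∎

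### A.2 Proof of Proposition 3.3(i)

Let $U_{s,t}$ be the transition operator of the process in which reaction $k$ fires at the deterministic rate $b_k$. All the generators are bounded, so Duhamel's formula gives
$$e^{(h-s)\bar{\mathbb A}}=U_{s,h}+\sum_k\int_s^hU_{s,t}\,(\bar\lambda_k-b_k(t))\Delta_k\,e^{(h-t)\bar{\mathbb A}}\,dt .$$
Iterating, with $g_i=\bar\lambda_{k_i}-b_{k_i}(t_i)$, we obtain
$$e^{h\bar{\mathbb A}}\psi=\sum_{n\ge0}\ \sum_{k_1,\dots,k_n}\ \int_{0<t_1<\dots<t_n<h}U_{0,t_1}\,g_1\Delta_{k_1}U_{t_1,t_2}\cdots g_n\Delta_{k_n}U_{t_n,h}\psi\;dt_1\cdots dt_n. \tag{A.2}$$
The $n$-th term is at most $\sup|\psi|\,A^n/n!$, where $A$ depends on $V$ but is uniform over $\Theta$.

This identity holds at every parameter value with the same functions $b_k$. The truncated propensities are determined by their values on the finite set $Q'$. Hence (A.2) may be differentiated term by term, which replaces one factor $g_i$ at a time by $\partial\bar\lambda_{k_i}$.

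Fix $n$, the $k_i$, the $t_i$, and arbitrary bounded functions $g_i$. We claim that the integrand of (A.2), evaluated at $x$, equals
$$\mathbb E\Big[\psi(z_{n+1})\prod_{i=1}^n\omega_i[g_i]\Big], \tag{A.3}$$
where the expectation is over Steps 3 and 4.

Each $\Delta_{k_i}$ is the difference between making and not making an extra jump $\zeta_{k_i}$ just after $g_i$ is evaluated. Represent this choice by $\beta_i$. The function $g_i$ must then be evaluated at a state that includes the extra jumps with index $l<i$, and no others.

In Algorithm 1, the state $z_i$ includes every extra jump with $l<i$ and none with $l>i$. It includes the $i$-th one exactly when $e_i=1$. So the integrand equals
$$\mathbb E\Big[\psi(z_{n+1})\prod_{i=1}^n2(2\beta_i-1)\,g_i(z_i-e_i\beta_i\zeta_{k_i})\Big].$$
Condition on all the modified counts, which determine the states $z_i$. The $\beta_i$ are then independent. Since $\mathbb P(\mathrm{Poi}(\mu)=N-1)=(N/\mu)\,\mathbb P(\mathrm{Poi}(\mu)=N)$, the conditional probability that $\beta_i=1$ is $N_i/(N_i+\mu_i)$. The conditional mean of the $i$-th factor is therefore $\omega_i[g_i]$. This proves (A.3).

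Steps 1 and 2 sample $n$, the $k_i$ and the $t_i$ with density $2^{-n-1}K^{-n}\rho$, and the weights divide by this density. Since $|\omega_i[g]|\le2\sup|g|$, all the sums converge absolutely. Both identities follow. ∎

### A.3 Proof of Proposition 3.3(ii)

Constants in this proof do not depend on $h\le h_1$, on $x\in Q$, or on $n$. Define
$$H^2=1+\sum\big(\sqrt N-\sqrt\mu\big)^2.$$
The sum runs over all $2K(n+1)$ counts $N$, as modified in Step 4, and $\mu$ is the corresponding Poisson mean.

**Step 1: moments of $H$.** Let $P$ be Poisson with mean $\mu$. Chernoff's inequality bounds its tail beyond $v\ge0$, on either side of $\mu$, by $\exp(-v\log(v/\mu)+v-\mu)$. The inequality $\log u\ge1-1/u$, with $u=\sqrt{v/\mu}$, gives
$$v\log(v/\mu)-v+\mu\ge(\sqrt v-\sqrt\mu)^2 .$$
Thus $D=|\sqrt P-\sqrt\mu|$ satisfies $\mathbb P(D\ge u)\le2e^{-u^2}$. Integrating gives $\mathbb Ee^{D^2/2}\le3$, whatever the value of $\mu$.

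Adding $1$ to $P$ replaces $D^2$ by at most $2+2D^2$. Independence and Minkowski's inequality now give
$$\mathbb E[e^{H^2/4}\mid n]\le C^{n+1},\qquad\mathbb E[H^{2q}\mid n]\le C_q(n+1)^q. \tag{A.4}$$
Use $u^m\le m^me^u$ with $u=H^2/4$ and $m=4n$. It yields
$$\mathbb E\big[(H^2/n)^{4n}\mid n\big]\le C^n\qquad(n\ge1). \tag{A.5}$$

**Step 2: the propensities stay close to their predictions.** We show that, for all $i$ and $k$,
$$|z_i-V\varphi_x(t_i)|\le C\sqrt V\,H^2,\qquad\Big|\sqrt{\bar\lambda_k(z_i)}-\sqrt{b_k(t_i)}\Big|\le CH. \tag{A.6}$$

Fix $i$. Let $r_k$ be the total count of reaction $k$ before $t_i$, and put
$$\hat r_k=V\int_0^{t_i}a_k(\varphi_x(t))\,dt,\qquad\hat x=V\varphi_x(t_i).$$
Then $z_i-\hat x=\sum_k(r_k-\hat r_k)\zeta_k$.

The numbers $\sqrt{r_k}$ and $\sqrt{m_k(0,t_i)}$ are the Euclidean norms of vectors with entries $\sqrt N$ and $\sqrt\mu$. Hence they differ by at most $H$. By (3.3), $|m_k(0,t_i)-\hat r_k|\le2$. It follows that $|\sqrt{r_k}-\sqrt{\hat r_k}|\le3H$, and so
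$$|r_k-\hat r_k|\le9H^2+6H\sqrt{\hat r_k}. \tag{A.7}$$
Since $\hat r_k\le CV$, this proves the first bound in (A.6). With (A.4), it also proves the last assertion of the proposition.

Next fix a species $j$. We claim that
$$\hat r_k\le C\hat x_j\qquad\text{whenever }\zeta_{jk}\ne0. \tag{A.8}$$
If $\zeta_{jk}<0$, Assumption 2(b) gives $a_k(y)\le Cy_j$ on $[0,R+1]^d$. Consequently $\dot\varphi_{x,j}\ge-C\varphi_{x,j}$, so that $\varphi_{x,j}(t)\le C\varphi_{x,j}(t_i)$ for $t\le t_i$. This proves (A.8) for reactions that consume species $j$. For the reactions that produce it, the identity $\hat x_j=x_j+\sum_k\zeta_{jk}\hat r_k$ gives
$$\sum_{k:\,\zeta_{jk}>0}\zeta_{jk}\hat r_k\le\hat x_j+\sum_{k:\,\zeta_{jk}<0}|\zeta_{jk}|\,\hat r_k\le C\hat x_j .$$

We have $0\le\hat x_j\le(R+1)V$, so the projection $\pi$ does not increase the distance to $\hat x_j$. By (A.7) and (A.8),
$$|(\pi z_i)_j-\hat x_j|\le C\big(H^2+H\sqrt{\hat x_j}\big).$$
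For $u,v\ge0$ we have $|\sqrt u-\sqrt v|\le\min\{|u-v|^{1/2},\,|u-v|/\sqrt v\}$. Use the first bound if $\hat x_j\le H^2$ and the second otherwise. In both cases
$$\big|\sqrt{(\pi z_i)_j}-\sqrt{\hat x_j}\big|\le CH.$$
The square-root Lipschitz condition in Assumption 2(b), applied for concentrations in $[0,R+2]^d$, now gives
$$\Big|\sqrt{Va_k(\pi z_i/V)}-\sqrt{Va_k(\hat x/V)}\Big|\le CH .$$
By Assumption 2(a) and (3.3), these two square roots are within a constant of $\sqrt{\bar\lambda_k(z_i)}$ and $\sqrt{b_k(t_i)}$ respectively. This proves (A.6).

**Step 3: a single factor.** Write $k=k_i$, $b=b_k(t_i)$ and $D_i=|\sqrt{N_i}-\sqrt{\mu_i}|$. The selection rule gives $\mu_i\ge\frac14m_k(t_{i-1},t_{i+1})$. Hence, by the definition of $\rho_i$,
$$b/\mu_i\le8\rho_i,\qquad1\le2\rho_i\delta_i. \tag{A.9}$$
Also $|N_i-\mu_i|/(N_i+\mu_i)\le\min\{1,2D_i/\sqrt{\mu_i}\}$. Therefore
$$|\omega_i[g]|\le2|g(z_i)|\min\{1,2D_i/\sqrt{\mu_i}\}+2|g(z_i-e_i\zeta_k)-g(z_i)|. \tag{A.10}$$

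For $g=\bar\lambda_k-b$, (A.6) gives $|g(z_i)|\le CH(\sqrt b+H)$. The last term of (A.10) is at most $C$, by Assumption 2(a) and the Lipschitz continuity of $a_k$.

For $g=\partial\bar\lambda_k$, (3.1) and (A.6) give $|g(z_i)|\le CJ(\sqrt b+H)$. The last term of (A.10) is at most $CJ$.

Using $H\ge1$ and then (A.9), we obtain
$$\max\{|\omega_i|,\,|\omega_i'|/J\}\le CH\big(D_i\sqrt{b/\mu_i}+H\big)\le C\sqrt{\rho_i}\,H\big(D_i+\sqrt{\delta_i}\,H\big). \tag{A.11}$$

**Step 4: the product.** Let $n\ge1$. The selected counts are distinct, so $\sum_iD_i^2\le H^2$. Also $\sum_i\delta_i\le2h\le2$. Thus $\sum_i(D_i+\sqrt{\delta_i}H)^2\le6H^2$, and the arithmetic-geometric mean inequality gives
$$\prod_i\big(D_i+\sqrt{\delta_i}H\big)\le(6H^2/n)^{n/2}.$$
Apply the same inequality to the two terms of $\rho$. Since $n_e!\,n_o!\ge2^{-n}n!\ge(n/2e)^n$, it gives
$$\rho\ge\Big(\frac n{2eh}\Big)^{n/2}\prod_i\sqrt{\rho_i}.$$
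The factors $\sqrt{\rho_i}$ cancel against those in (A.11), and we are left with
$$|w|\le2\Big(\frac{C\sqrt h\,H^2}n\Big)^n,\qquad|w'|\le2nJ\Big(\frac{C\sqrt h\,H^2}n\Big)^n .$$
By (A.5), there is a constant $C_*$ such that
$$\mathbb E[w^4\mid n]\le16(C_*h^2)^n,\qquad\mathbb E[(w')^4\mid n]\le16n^4J^4(C_*h^2)^n .$$
These bounds also hold for $n=0$, when $w=2$ and $w'=0$. Take $h_0=\min\{h_1,C_*^{-1/2}\}$ and average over $n$. ∎

### A.4 Proof of Theorem 3.4

**Unbiasedness.** Let $\mathbf 1_Q$ denote multiplication by the indicator of $Q$. Put
$$\bar e=\big(e^{h\bar{\mathbb A}}\mathbf 1_Q\big)^Mf(x_0)=\mathbb E\Phi(\bar X).$$
Proposition 3.3(i), successive conditioning and the product rule give
$$\mathbb E[Wf(Z_M)]=\bar e,\qquad\mathbb E[W'f(Z_M)]=\partial\bar e .$$
Since $\partial e^{h\bar{\mathbb A}}=\int_0^he^{s\bar{\mathbb A}}(\partial\bar{\mathbb A})e^{(h-s)\bar{\mathbb A}}\,ds$, the Markov property gives
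$$\partial\bar e=TK\,\mathbb E\Big[\partial\bar\lambda_k(\bar X(\sigma))\big(\Phi(\bar X^+)-\Phi(\bar X)\big)\Big].$$
By Lemma 3.2, the first term of $\Xi$ has mean $S(f,T)$. So $\mathbb E\Xi=S(f,T)-\partial\bar e$, and likewise $\mathbb E\Xi_0=\mathbb Ef(X(T))-\bar e$. Both estimators are therefore unbiased.

**Cost.** Each leap has bounded expected cost. By Assumption 1, each of the four SSA paths has at most $CV$ events on average, and they are simulated with probability $V^{-2}$.

**Second moment of the leap terms.** Proposition 3.3(ii) and successive conditioning bound the fourth moments of $W$ and $W'$, on the event that the run is not stopped, by $16^M$ and $C_MJ^4$.

The vector field is Lipschitz on $[0,R+1]^d$. So, as long as $Z_{j-1}\in Q$,
$$|Z_j-V\varphi(jh)|\le e^{Ch}\big|Z_{j-1}-V\varphi((j-1)h)\big|+\big|Z_j-V\varphi_{Z_{j-1}}(h)\big| .$$
By Proposition 3.3(ii), on the same event every moment of $|Z_M-V\varphi(T)|/\sqrt V$ is bounded uniformly in $V$. The fourth moment of $f(Z_M)$ on this event is thus at most $C_{q,M}\|f\|_{q,T}^4$. The Cauchy-Schwarz inequality gives the required bounds for $Wf(Z_M)$ and $W'f(Z_M)$.

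**Second moment of the correction.** Both $\Xi$ and $\Xi_0$ vanish unless $X$ or $X^+$ leaves $Q$ during $[0,T]$. Let $Y$ be either of these paths. Use its random time-change representation [11], with unit rate Poisson processes $P_1,\dots,P_K$.

Until $Y$ leaves $Q$, its propensities are at most $CV$ and are within $C$ of $Va_k(Y/V)$. The extra jump has bounded size. Gronwall's inequality therefore gives, up to and including the exit time,
$$\Big|\frac{Y(t)}V-\varphi(t)\Big|\le\frac CV\Big(1+\max_k\sup_{u\le CV}|P_k(u)-u|\Big).$$
At the exit time the left side exceeds $1$. Doob's inequality for the exponential martingales of the $P_k$ shows that this has probability at most $Ce^{-cV}$.

We also have $|f(x)|\le CV^{q/2}(1+|x|/V)^q\|f\|_{q,T}$. Assumption 1 and the Cauchy-Schwarz inequality yield
$$\mathbb E\Xi^2+\mathbb E\Xi_0^2\le CV^{2+q}e^{-cV}\|f\|_{q,T}^2 .$$
The right side remains at most $C\|f\|_{q,T}^2$ after multiplication by $V^2$. This proves the second moment bounds, and also the statement about omitting the correction. Every estimate above is uniform over shorter horizons. ∎

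### A.5 Proof of Theorem 3.6

For $\nu=0$ we have $\|f\|_{p,T}\le C$, so Theorem 3.4 applies directly.

For $\nu=1$, or for Lipschitz $F$, we have $\|f-F(\varphi(T))\|_{p+1,T}\le CV^{-1/2}$. Apply Theorem 3.4 to this difference. Subtracting the constant does not change the sensitivity, and for the expectation we add it back.

Let $\nu\ge2$. We identify a function $u(y)$ with the lattice function $x\mapsto u(x/V)$. On polynomials,
$$\mathbb Au(y)=\sum_k\alpha_k(y)\,V\big[u(y+\zeta_k/V)-u(y)\big].$$
The operator $\partial\mathbb A$ is given by the same formula with $\alpha_k'$ in place of $\alpha_k$.

Let $\Pi_t$ map a function to its Taylor polynomial of degree $\nu-1$ at $\varphi(t)$. In the finite-dimensional space of polynomials of degree less than $\nu$, solve
$$\partial_tu_0+\Pi_t\mathbb Au_0=0,\qquad u_0(T)=\Pi_TF,$$
$$\partial_tu_1+\Pi_t\big(\mathbb Au_1+(\partial\mathbb A)u_0\big)=0,\qquad u_1(T)=0 .$$
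These are linear equations whose coefficients are continuous in $t$ and bounded uniformly in $V$. Hence the coefficients of $u_0$ and $u_1$ are uniformly bounded. Define the residuals
$$r_0=(\partial_t+\mathbb A)u_0,\qquad r_1=(\partial_t+\mathbb A)u_1+(\partial\mathbb A)u_0 .$$
Each is the remainder in a Taylor expansion, at $\varphi(t)$, of a function of class $\mathcal C^\nu$. So each is bounded by $C|y-\varphi(t)|^\nu(1+|y|)^{p'}$ for some $p'$. The same is true of $F-u_0(T)$ at $t=T$. With $q=\nu+p'$, it follows that
$$\|f-u_0(T)\|_{q,T}+\|r_0(t)\|_{q,t}+\|r_1(t)\|_{q,t}\le CV^{-\nu/2}. \tag{A.12}$$

Keep $u_0$ fixed and apply Dynkin's formula at the parameter value $\theta'$:
$$\mathbb Eu_0(T,X_{\theta'}(T))=u_0(0,x_0)+\int_0^T\mathbb E\big[r_0+(\mathbb A_{\theta'}-\mathbb A_\theta)u_0\big](t,X_{\theta'}(t))\,dt. \tag{A.13}$$
Differentiate at $\theta$; passage to the limit is justified as in Section A.1. This gives
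$$S(u_0(T),T)=\int_0^T\Big(S(r_0(t),t)+\mathbb E\big[(\partial\mathbb A)u_0\big](t,X(t))\Big)dt .$$
Dynkin's formula for $u_1$, with $u_1(T)=0$, gives
$$\int_0^T\mathbb E\big[(\partial\mathbb A)u_0\big](t,X(t))\,dt=u_1(0,x_0)+\int_0^T\mathbb Er_1(t,X(t))\,dt .$$

Let $\sigma$ be an independent uniform variable on $[0,T]$, and define
$$\hat s_\nu=u_1(0,x_0)+\hat s(f-u_0(T),T)+T\big[\hat s(r_0(\sigma),\sigma)+\hat e(r_1(\sigma),\sigma)\big],$$
$$\hat e_\nu=u_0(0,x_0)+\hat e(f-u_0(T),T)+T\,\hat e(r_0(\sigma),\sigma).$$
The two preceding identities, (A.13) at $\theta'=\theta$, and Theorem 3.4 show that these estimators are unbiased. Their first terms are deterministic. By (A.12) and Theorem 3.4, the remaining terms have second moments at most $CJ^2V^{-\nu}$ and $CV^{-\nu}$ respectively.

Unbiasedness used only that $u_0,u_1$ are polynomials with $C^1$ coefficients and that $u_1(T)=0$. Solving the linear equations approximately therefore introduces no bias, and a defect of order $V^{-\nu/2}$ preserves (A.12). ∎

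### A.6 Proof of Proposition 4.1

We use Bakhvalov's random sign argument [7]. By Stirling's formula, the coefficient of $f(x)$ in (4.1) is at least a constant $c>0$ for $V+\sqrt V\le x\le V+2\sqrt V$.

Divide $[1+V^{-1/2},\,1+2V^{-1/2}]$ into $2L$ intervals of length $\ell=(2L\sqrt V)^{-1}$, with left endpoints $y_j$. Fix a nonnegative function $\psi\in\mathcal F_\nu$ that is supported in $(0,1)$ and positive on $[\frac13,\frac23]$. For independent fair signs $\xi_j$, put
$$F(y)=\ell^\nu\sum_{j=1}^{2L}\xi_j\,\psi\big((y-y_j)/\ell\big).$$
Then $F\in\mathcal F_\nu$.

Since $V\ell\ge6$, the middle third of each interval contains at least $V\ell/6$ points of $V^{-1}\mathbb Z$. Hence the sensitivity equals $\sum_j\xi_js_j$, where each $s_j\ge c_\nu V\ell^{\nu+1}$.

Reveal to the algorithm the sign of every interval that it visits. Given its observations and its own randomness, the remaining signs are independent and fair. On average at least $L$ intervals are not visited. The mean square error, averaged over the signs, is therefore at least
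$$L\,(c_\nu V\ell^{\nu+1})^2=c_\nu'\,V^{1-\nu}L^{-1-2\nu}.$$
Some choice of signs attains at least this average. ∎

## References

[1] D. F. Anderson. An efficient finite difference method for parameter sensitivities of continuous time Markov chains. *SIAM J. Numer. Anal.* 50 (2012).

[2] D. F. Anderson, A. Ganguly and T. G. Kurtz. Error analysis of tau-leap simulation methods. *Ann. Appl. Probab.* 21 (2011).

[3] D. F. Anderson and D. J. Higham. Multilevel Monte Carlo for continuous time Markov chains, with applications in biochemical kinetics. *Multiscale Model. Simul.* 10 (2012).

[4] D. F. Anderson, D. J. Higham and Y. Sun. Computational complexity analysis for Monte Carlo approximations of classically scaled population processes. arXiv:1512.01588.

[5] D. F. Anderson and J. Ma. A general-purpose multi-path stacked coupling for stochastic reaction networks. arXiv:2608.22627.

[6] P. Andersson and A. Kohatsu-Higa. Unbiased simulation of stochastic differential equations using parametrix expansions. *Bernoulli* 23 (2017).

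[7] N. S. Bakhvalov. On the approximate calculation of multiple integrals (1959). English translation in *J. Complexity* 31 (2015).

[8] V. Bally and A. Kohatsu-Higa. A probabilistic interpretation of the parametrix method. *Ann. Appl. Probab.* 25 (2015).

[9] P. Berenbrink, D. Hammer, D. Kaaser, U. Meyer, M. Penschuck and H. Tran. Simulating population protocols in sub-constant time per interaction. *Proc. ESA* (2020).

[10] L. Devroye. *Non-Uniform Random Variate Generation*. Springer, 1986.

[11] S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence*. Wiley, 1986.

[12] D. T. Gillespie. Exact stochastic simulation of coupled chemical reactions. *J. Phys. Chem.* 81 (1977).

[13] D. T. Gillespie. Approximate accelerated stochastic simulation of chemically reacting systems. *J. Chem. Phys.* 115 (2001).

[14] G. Glaeser. Racine carrée d'une fonction différentiable. *Ann. Inst. Fourier* 13 (1963).

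[15] A. Gupta and M. Khammash. Unbiased estimation of parameter sensitivities for stochastic chemical reaction networks, arXiv:1210.3475; and An efficient and unbiased method for sensitivity analysis of stochastic reaction networks, arXiv:1402.3076.

[16] A. Gupta, M. Rathinam and M. Khammash. Estimation of parameter sensitivities for stochastic reaction networks using tau-leap simulations. arXiv:1703.00947.

[17] P. Henry-Labordère, X. Tan and N. Touzi. Unbiased simulation of stochastic differential equations. *Ann. Appl. Probab.* 27 (2017).

[18] J. Petrack and D. Doty. Exactly simulating stochastic chemical reaction networks in sub-constant time per reaction. arXiv:2508.04079.

[19] G. Ch. Pflug. *Optimization of Stochastic Models*. Kluwer, 1996.

[20] S. Plyasunov and A. P. Arkin. Efficient stochastic sensitivity analysis of discrete event systems. *J. Comput. Phys.* 221 (2007).

[21] M. Rathinam. Convergence of moments of tau leaping schemes for unbounded Markov processes on integer lattices. *SIAM J. Numer. Anal.* 54 (2016).

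[22] C.-H. Rhee and P. W. Glynn. Unbiased estimation with square root convergence for SDE models. *Oper. Res.* 63 (2015).

[23] R. Solan and G. Getz. An exact tau-leaping method. arXiv:2509.12631.

[24] T. Wang and M. Rathinam. Efficiency of the Girsanov transformation approach for parametric sensitivity analysis of stochastic chemical kinetics. arXiv:1412.1005.

[25] E. S. Wolf and D. F. Anderson. Hybrid pathwise sensitivity methods for discrete stochastic models of chemical reaction systems. *J. Chem. Phys.* 142 (2015).
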